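\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\beps}{\bar\epsilon}
\newcommand{\tD}{\tilde D}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
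\newtheorem{example}[theorem]{Example}

\title{Cubic symplectic Dirac operators on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct symplectic analogues of Kostant's cubic Dirac operator. Ciubotaru, Liu, Mehdi and Prudhon proved that the symplectic Dolbeault operators of a pseudo-Hermitian polarization satisfy a Parthasarathy formula exactly for $J$-symmetric pairs, and that no cubic term enlarges this class. We allow the two subspaces of a polarization to overlap, and prove that a cubic term exists if and only if an equation of Yang--Baxter type holds. This criterion contains both of their theorems. It can be satisfied on every generalized symmetric space, in particular on every flag manifold. By making the polarization a dynamical variable, we obtain a formula for every quadratic pair. Finally, within the original Weyl algebra, we show that every equal rank space of a simple group admitting an invariant polarization, except $E_8/A_4A_4$, carries cubic operators whose commutator is a linear combination of commuting Casimir elements.
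\end{abstract}

\maketitle

\section*{Introduction}

Parthasarathy's formula expresses the square of the Dirac operator of a symmetric pair through Casimir elements, and most uses of Dirac operators in representation theory rest on it. Kostant \cite{K99} removed the symmetry assumption. For any quadratic pair $\fg=\fh\oplus\fs$, one cubic element of the Clifford algebra cancels the first-order terms of the square.

\smallskip
On the symplectic side, the Weyl algebra replaces the Clifford algebra, a polarization splits the Dirac operator as $D^++D^-$, and one studies $[D^+,D^-]$. This was done on Hermitian and symplectic symmetric spaces in \cite{BHH,CGLR}, and on flag manifolds by Korman \cite{Kor}. Ciubotaru, De Martino and Meyer \cite{CMM} obtained a Parthasarathy formula for all quadratic symmetric pairs, using the larger Weyl algebra of $\fs\oplus\fs^*$. The closest work to ours is that of Ciubotaru, Liu, Mehdi and Prudhon \cite{CLMP}. For a pseudo-Hermitian polarization $\fs=\fs^+\oplus\fs^-$, they prove that
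\begin{equation}\label{CLMP}
[D^+,D^-]=\Omega_\fg\otimes1+\delta(\Omega_\fh)-1\otimes\tau(\Omega_\fh)-2\Omega_\fh\otimes1
\end{equation}
holds exactly when the pair is \emph{$J$-symmetric}, meaning that $[\fs^+,\fs^-]\subset\fh$. In all other cases they show that no operators $D^\pm+1\otimes v^\pm$ satisfy \eqref{CLMP} with the extra term $1\otimes[v^+,v^-]$. They conclude that Kostant's operator has no symplectic analogue. Their condition already excludes the flag manifold of $SU(3)$ with its complex structure.

\smallskip
We show that an analogue appears once $\fs^+$ and $\fs^-$ are allowed to meet. We attach operators $D^\pm$ to any invariant tensor $r=\sum e_k\otimes f_k\in\fs\otimes\fs$ with nondegenerate symmetric part. This includes the operators of both \cite{CLMP} and \cite{CMM}. Our first main result, Theorem \ref{criterion}, states that cubic terms can cancel the first-order part of $[D^+,D^-]$ if and only if
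\[
\sum_{k,l}f_k\wedge[e_k,f_l]_\fs\wedge e_l=0 .
\]
No invariant form on $\fg$ is needed. When the equation fails, no perturbation of order zero helps, whatever its coefficients. The two theorems of \cite{CLMP} are a special case (Corollary \ref{old}).

\smallskip
For quadratic pairs the criterion is a modified classical Yang--Baxter equation. The second main result, Theorem \ref{existence}, gives cubic operators whenever $\fh$ is the fixed algebra of a semisimple orthogonal automorphism, and whenever $\fs$ has an integrable pseudo-Hermitian polarization. Automorphisms of order two give \cite{CMM}, and those of order three give \eqref{CLMP}. In equal rank there are no further pairs (Proposition \ref{equalrank}). The equation itself is well known: its solution by Cayley transforms is classical \cite{STS}, and its equal rank solutions are studied in \cite{Lu,DO}. What is new here is its role for Dirac operators.

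\smallskip
Some pairs, such as $(\mathfrak{so}_7,\fg_2)$, admit no solution. To reach Kostant's full generality we let $r$ vary, an idea borrowed from dynamical $r$-matrices \cite{EV}. Theorem \ref{universal} then gives, for \emph{every} quadratic pair, invariant operators whose commutator is $\Omega_\fg\otimes1$ plus terms of order zero. The price is a set of auxiliary oscillators and a correction of degree four.

\smallskip
Finally, we return to the Weyl algebra of \cite{CLMP}. Adapting the Dirac operators in stages of Huang, Pand\v zi\'c and Renard \cite{HPR}, we obtain cubic operators whose commutator is exactly a combination of commuting Casimir elements of a chain of subalgebras (Theorem \ref{stages}). For a suitable polarization, this covers all equal rank pairs with $\fg$ simple that have an invariant polarization, with one genuine exception (Theorem \ref{dichotomy}). All our results are algebraic identities or obstructions to them; we do not claim new unitarity inequalities.

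\medskip
Section 1 sets up the Weyl algebra. Section 2 proves the criterion. Section 3 solves it and treats arbitrary quadratic pairs. Section 4 is devoted to the operators in stages.

\section{The Weyl algebra}

All Lie algebras are finite dimensional and complex; real pairs are handled by complexification. We fix a decomposition $\fg=\fh\oplus\fs$, where $\fh$ is a subalgebra and $[\fh,\fs]\subset\fs$. Subscripts $\fh$ and $\fs$ denote the two projections.

\begin{definition}
A \emph{generalized polarization} is an $\fh$-invariant tensor $r\in\fs\otimes\fs$ whose symmetric part is nondegenerate.
\end{definition}

Write $r=\sum_{k=1}^n e_k\otimes f_k$ with $n$ minimal. Then $(e_k)$ and $(f_k)$ are bases of two $\fh$-submodules $\fs^+$ and $\fs^-$, and $\fs^++\fs^-=\fs$. The pairing $\langle e_k,f_l\rangle=\delta_{kl}$ between them is invariant. If $\fs^+\cap\fs^-=0$, we call $r$ a \emph{polarization}.

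Let $\cW$ be the Weyl algebra of $\fs^-\oplus\fs^+$, with generators $x_k,y_k$ and relations
\[
[x_k,x_l]=[y_k,y_l]=0,\qquad [x_k,y_l]=2\delta_{kl}.
\]
It acts on the Fock space $S(\fs^-)=\CC[x_1,\dots,x_n]$, with $y_k=-2\,\partial/\partial x_k$. Put
\[
q_{kl}=\tfrac12(x_ky_l+y_lx_k),\qquad
\tau(w)=\tfrac12\sum_{k,l}\langle[w,e_k],f_l\rangle\, q_{kl}\quad(w\in\fh).
\]
We have $[q_{kl},y_m]=2\delta_{km}y_l$ and $[x_m,q_{kl}]=2\delta_{lm}x_k$. Hence $\tau$ is a Lie algebra morphism, under which $x_k$ transforms like $f_k$ and $y_k$ like $e_k$. Let $\delta\colon\cU(\fh)\to\cU(\fg)\otimes\cW$ be the morphism with $\delta(w)=w\otimes1+1\otimes\tau(w)$.

\begin{example}\label{dictionary}
A polarization amounts to an invariant symplectic form $\omega$ on $\fs$ and an invariant compatible complex structure $J$, with eigenspaces $\fs^\pm$. In the notation of \cite{CLMP}, take $e_k=Z_k^+$ and $f_k=iZ_k^-$ in $\fg$, and $x_k=-Z_k^-$ and $y_k=-iZ_k^+$ in the Weyl algebra of $(\fs,\omega)$. Then $\cW$, $\tau$, $\delta$ and the operators $D^\pm$ below are exactly those of \cite{CLMP}.
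\end{example}

The cubic terms will come from the following lemma, in which $S^2$ denotes symmetric tensors.

\begin{lemma}\label{sorting}
Suppose that $T\in\fs^-\otimes\fs\otimes\fs^+$ has image zero in $\bigwedge^3\fs$. Then
\[
T=T'+T'',\qquad T'\in S^2(\fs^-)\otimes\fs^+,\quad T''\in\fs^-\otimes S^2(\fs^+).
\]
If $T$ is $\fh$-invariant and $\fs^+\cap\fs^-$ has $\fh$-stable complements in $\fs^+$ and $\fs^-$, then $T'$ and $T''$ can be chosen invariant.
\end{lemma}

\begin{proof}
Let $L=S^2(\fs^-)\otimes\fs^++\fs^-\otimes S^2(\fs^+)$. It maps to zero in $\bigwedge^3\fs$. Since $\fs^++\fs^-=\fs$, there is an ordered basis $(u_i)$ of $\fs$ such that an initial segment spans $\fs^-$ and a final segment spans $\fs^+$.

Consider $u_i\otimes u_j\otimes u_k$ with $u_i\in\fs^-$ and $u_k\in\fs^+$. If $j\le i$, then $u_j\in\fs^-$. So modulo $L$ this monomial is zero when $j=i$, and equals $-u_j\otimes u_i\otimes u_k$ when $j<i$. The same applies to the last two factors if $j\ge k$. Each exchange lowers the number of inversions. Thus the quotient by $L$ is spanned by monomials with $i<j<k$. Their images in $\bigwedge^3\fs$ are independent, so $T\in L$.

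In the last statement, the complements split $\fs$ into three $\fh$-stable summands. The map $(T',T'')\mapsto T'+T''$ is equivariant for the product of their general linear groups. This group is reductive, so the map has an equivariant section over $L$, and $\fh$ acts through its Lie algebra.
\end{proof}

\section{Cubic symplectic Dirac operators and a Parthasarathy formula}

\subsection{Symplectic Dolbeault operators}
The \emph{symplectic Dolbeault operators} of $r$ are
\[
D^+=\sum_k e_k\otimes x_k,\qquad D^-=\sum_k f_k\otimes y_k\qquad\text{in }\cU(\fg)\otimes\cW .
\]
They commute with $\delta(\fh)$, because $r$ is invariant. In any tensor product of algebras,
\begin{equation}\label{tensor}
[a\otimes b,a'\otimes b']=\tfrac12(aa'+a'a)\otimes[b,b']+[a,a']\otimes\tfrac12(bb'+b'b).
\end{equation}
Therefore
\begin{equation}\label{raw}
[D^+,D^-]=\Delta\otimes1+\cD^0+Q,
\end{equation}
where
\[
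\Delta=\sum_k(e_kf_k+f_ke_k),\qquad
\cD^0=\sum_{k,l}[e_k,f_l]_\fh\otimes q_{kl},\qquad
Q=\sum_{k,l}[e_k,f_l]_\fs\otimes q_{kl}.
\]
On a homogeneous bundle over $G/H$, elements of $\cU(\fh)\otimes\cW$ act as operators of order zero. So the term to be removed is the first-order term $Q$. Set
\[
T=\sum_{k,l}f_k\otimes[e_k,f_l]_\fs\otimes e_l,\qquad
Y(r)=\sum_{k,l}f_k\wedge[e_k,f_l]_\fs\wedge e_l\in{\textstyle\bigwedge^3}\fs .
\]

\subsection{The criterion}
Let $\cB$ be any associative algebra containing $\cW$, with the same unit. Put $\cA=\cU(\fg)\otimes\cB$ and $\cA_0=\cU(\fh)\otimes\cB$. Let $\Sigma^i\subset\cU(\fg)$ be the image of $S^i(\fs)$ under symmetrization, so that $\Delta\in\Sigma^2$. Define
\[
\Theta\colon\fs\otimes\cB\to{\textstyle\bigwedge^3}\fs\otimes\cB,\qquad
\Theta(u\otimes b)=\tfrac14\sum_{k,l}f_k\wedge u\wedge e_l\otimes[x_l,[b,y_k]].
\]

\begin{lemma}\label{obstruction}
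Let $v^\pm\in\cA_0$ and $R\in\fs\otimes\cB$. If
\[
[D^++v^+,D^-+v^-]\in\Sigma^2\otimes\cB+R+\cA_0,
\]
then $\Theta(R)=Y(r)\otimes1$.
\end{lemma}

\begin{proof}
Let $\Sigma=\bigoplus_i\Sigma^i$, and consider the map
\[
\cU(\fh)\otimes\Sigma\otimes\cB\to\cA,\qquad u\otimes z\otimes b\mapsto\delta(u)(z\otimes b).
\]
It differs from $u\otimes z\otimes b\mapsto uz\otimes b$ by terms of lower degree in $\cU(\fh)$. By the Poincar\'e--Birkhoff--Witt theorem it is bijective, and it sends $\cU(\fh)\otimes\Sigma^0\otimes\cB$ onto $\cA_0$. With $\cI=\delta(\fh)\cA$, we get
\begin{equation}\label{PBW}
\cA=\cI\oplus\bigoplus_i\Sigma^i\otimes\cB,\qquad \cA_0\subset\cI+1\otimes\cB .
\end{equation}
Write $v^\pm\in1\otimes b^\pm+\cI$. We have $[v^+,v^-]\in\cA_0$. Also $[D^\pm,\cI]\subset\cI$, since $D^\pm$ commute with $\delta(\fh)$. Comparing components in $\Sigma^1\otimes\cB$ and using \eqref{raw} gives
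\[
R=Q+\sum_m e_m\otimes[x_m,b^-]+\sum_m f_m\otimes[b^+,y_m].
\]
The derivations $[x_l,\cdot\,]$ and $[\,\cdot,y_k]$ of $\cB$ commute with one another, because the brackets of generators are scalars. Hence $\Theta$ kills both sums: in the first, an expression symmetric in $m,l$ is paired with $e_m\wedge e_l$, and in the second, one symmetric in $k,m$ is paired with $f_k\wedge f_m$. Finally, $[x_l,[q_{k'l'},y_k]]=4\delta_{kk'}\delta_{ll'}$ gives $\Theta(Q)=Y(r)\otimes1$.
\end{proof}

\begin{theorem}\label{criterion}
For any generalized polarization $r$, the following are equivalent.
\begin{enumerate}
\item $Y(r)=0$.
\item There are cubic elements $v^\pm\in\cW$, shifting the degree on $S(\fs^-)$ by $\pm1$, such that $\tD^\pm=D^\pm+1\otimes v^\pm$ satisfy
\begin{equation}\label{KP}
[\tD^+,\tD^-]=\Delta\otimes1+\cD^0+1\otimes[v^+,v^-].
\end{equation}
\item For some algebra $\cB\supset\cW$ and some $v^\pm\in\cA_0$, the commutator $[D^++v^+,D^-+v^-]$ has no first-order term, that is, it lies in $\Sigma^2\otimes\cB+\cA_0$.
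\end{enumerate}
If these conditions hold and $\fs^+\cap\fs^-$ has $\fh$-stable complements in $\fs^\pm$, then $\tD^\pm$ can be chosen to commute with $\delta(\fh)$.
\end{theorem}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Lemma \ref{obstruction} with $R=0$. Assume (1). Lemma \ref{sorting}, applied to $T$, gives
\[
[e_k,f_l]_\fs=\sum_m(a_{kml}f_m+b_{kml}e_m),\qquad a_{kml}=a_{mkl},\quad b_{kml}=b_{klm}.
\]
Put
\begin{equation}\label{cubic}
v^+=-\tfrac14\sum_{k,m,l}a_{kml}\,x_ky_lx_m,\qquad
v^-=-\tfrac14\sum_{k,m,l}b_{kml}\,y_mx_ky_l .
\end{equation}
By the symmetries of $a$ and $b$,
\[
[v^+,y_m]=-\sum_{k,l}a_{kml}\,q_{kl},\qquad [x_m,v^-]=-\sum_{k,l}b_{kml}\,q_{kl}.
\]
Hence $[1\otimes v^+,D^-]+[D^+,1\otimes v^-]=-Q$, and \eqref{KP} follows from \eqref{raw}. The elements $v^\pm$ depend equivariantly on $T'$ and $T''$, so the last assertion follows from that of Lemma \ref{sorting}.
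\end{proof}

\begin{example}
Let $\fg=\mathfrak{sl}_3$, let $\fh$ be the diagonal subalgebra, and take the polarization
\[
r=c_1E_{12}\otimes E_{21}+c_2E_{23}\otimes E_{32}+c_3E_{13}\otimes E_{31},\qquad c_1c_2c_3\ne0 .
\]
Here $Q\ne0$, and
\[
Y(r)=c_3(c_1+c_2)\,(E_{32}\wedge E_{21}\wedge E_{13}+E_{31}\wedge E_{12}\wedge E_{23}).
\]
So a cubic correction exists exactly when $c_1=-c_2$. The pseudo-Hermitian case is $c_1=c_2=c_3$.
\end{example}

\subsection{Quadratic pairs and the Yang--Baxter equation}
From now on $(\fg,\fh)$ is a \emph{quadratic pair}: $\fg$ has a nondegenerate invariant symmetric form $B$, and $\fs=\fh^\perp$. Let $\Omega_\fg$ and $\Omega_\fh$ be the Casimir elements. Let $\phi(u,v,w)=B([u,v],w)$, an alternating form on $\fs$. We identify $r$ with the endomorphism
\[
\Gamma\in\operatorname{End}_\fh(\fs),\qquad \Gamma u=\sum_kB(f_k,u)e_k .
\]
If $\Gamma^t$ is its transpose for $B$, then $\fs^+=\operatorname{Im}\Gamma$ and $\fs^-=\operatorname{Im}\Gamma^t$. Viewed as a trilinear form,
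\begin{equation}\label{Tform}
T(u,w,v)=\phi(\Gamma u,\Gamma^tv,w).
\end{equation}
We call $\Gamma$ \emph{normalized} if $\Gamma+\Gamma^t=1$. In that case $\Delta=\Omega_\fg-\Omega_\fh$. The pseudo-Hermitian polarizations of \cite{CLMP} correspond to the normalized $\Gamma$ which are projections.

Put $\eps=e^{i\pi/3}$, so that $\eps+\beps=1$ and $\eps^3=-1$. For $A\in\operatorname{End}(\fs)$, write $A^*\phi=\phi(A\cdot,A\cdot,A\cdot)$.

\begin{proposition}\label{YB}
For normalized $\Gamma$, the condition $Y(r)=0$ is equivalent to each of the following.
\begin{enumerate}
\item[(a)] $\Gamma^*\phi+(1-\Gamma)^*\phi=\phi$.
\item[(b)] $(\Gamma-\eps)^*\phi=(\Gamma-\beps)^*\phi$.
\item[(c)] The skew operator $\gamma=2\Gamma-1$ satisfies the modified Yang--Baxter equation
\[
[\gamma u,\gamma v]_\fs-\gamma\bigl([\gamma u,v]_\fs+[u,\gamma v]_\fs\bigr)=3[u,v]_\fs\qquad(u,v\in\fs).
\]
\end{enumerate}
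\end{proposition}

\begin{proof}
Let $\Gamma_i$ and $\gamma_i$ act on the $i$-th factor of $\fs^{\otimes3}$. Put $P=\sum_i\Gamma_i-\sum_{i<j}\Gamma_i\Gamma_j$. Since $\phi$ is alternating, \eqref{Tform} shows that the alternation of $T$ is a nonzero multiple of $\phi\circ\sum_{i\ne j}\Gamma_i(1-\Gamma_j)=2\,\phi\circ P$. The three conditions each say that $\phi\circ P=0$, because
\begin{gather*}
1-\prod_i\Gamma_i-\prod_i(1-\Gamma_i)=P,\qquad
\prod_i(\Gamma_i-\eps)-\prod_i(\Gamma_i-\beps)=i\sqrt3\,P,\\
3-\sum_{i<j}\gamma_i\gamma_j=4P. \qedhere
\end{gather*}
\end{proof}

Suppose that $\Gamma$ is diagonalizable, with eigenspaces $\fs_\lambda$, and choose the $e_k$ to be eigenvectors. Then $\tau=\sum_{\lambda\ne0}\tau_\lambda$, where $\tau_\lambda$ collects the $q_{kl}$ with $e_k,e_l\in\fs_\lambda$. Define a morphism $\delta_\lambda$ on $\cU(\fh)$ by $\delta_\lambda(w)=w\otimes1+1\otimes\tau_\lambda(w)$.

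\begin{proposition}\label{casimir}
If $\Gamma$ is normalized and diagonalizable, and $Y(r)=0$, then there are $\fh$-invariant cubic operators $\tD^\pm$ satisfying the \emph{symplectic Kostant--Parthasarathy formula}
\begin{equation}\label{KPC}
\begin{split}
[\tD^+,\tD^-]={}&(\Omega_\fg-\Omega_\fh)\otimes1+1\otimes[v^+,v^-]\\
&+\sum_{\lambda\ne0}\lambda\bigl(\delta_\lambda(\Omega_\fh)-\Omega_\fh\otimes1-1\otimes\tau_\lambda(\Omega_\fh)\bigr).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
The space $\fs^+\cap\fs^-=\bigoplus_{\lambda\ne0,1}\fs_\lambda$ has the stable complements $\fs_1$ and $\fs_0$. So Theorem \ref{criterion} gives invariant operators. For $w\in\fh$ and $e_k\in\fs_\lambda$,
\[
B(w,[e_k,f_l])=B([w,e_k],f_l)=\langle\Gamma[w,e_k],f_l\rangle=\lambda\langle[w,e_k],f_l\rangle .
\]
If $(w_j)$ is an orthonormal basis of $\fh$, this gives $\cD^0=2\sum_\lambda\lambda\sum_jw_j\otimes\tau_\lambda(w_j)$. That is the last sum in \eqref{KPC}.
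\end{proof}

The next statement contains the two main theorems of \cite{CLMP}, where the perturbations lie in $1\otimes\cW$ and the right-hand side is prescribed.

\begin{corollary}\label{old}
For a pseudo-Hermitian polarization, $Y(r)=0$ if and only if the pair is $J$-symmetric. In that case \eqref{CLMP} holds. Otherwise there is no algebra $\cB\supset\cW$ and no $v^\pm\in\cA_0$ with $[D^++v^+,D^-+v^-]\in\Omega_\fg\otimes1+\cA_0$.
\end{corollary}

\begin{proof}
Here $\Gamma$ and $1-\Gamma$ are the projections onto $\fs^+$ and $\fs^-$. Condition (a) of Proposition \ref{YB} says that $\phi(\fs^+,\fs^-,\fs)=0$, that is, $[\fs^+,\fs^-]\subset\fh$. Then $T=0$, we can take $v^\pm=0$, and \eqref{KPC} becomes \eqref{CLMP}. The last assertion follows from Theorem \ref{criterion}.
\end{proof}

\section{Application to generalized symmetric spaces and quadratic pairs}

\subsection{The example of $\mathfrak{sl}_N$}
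We begin with a case that can be checked by hand. Let $B$ be the trace form and $\fh$ the diagonal subalgebra. Put $c_{ij}=\eps$ if $i<j$ and $c_{ij}=\beps$ if $i>j$. The tensor $r=\sum_{i\ne j}c_{ij}E_{ij}\otimes E_{ji}$ is normalized, and
\[
D^+=\sum_{i\ne j}E_{ij}\otimes x_{ij},\qquad D^-=\sum_{i\ne j}c_{ij}E_{ji}\otimes y_{ij}.
\]
The sums below run over distinct $i,j,k$. We have
\[
Q=\sum E_{ik}\otimes(c_{kj}\,x_{ij}y_{kj}-c_{ji}\,x_{jk}y_{ji}).
\]
Let $\kappa_{ijk}$ be $-1$, $0$ or $1$ according as $i$, $j$ or $k$ lies between the other two indices, and set
\[
v^+=\tfrac12\sum\kappa_{ijk}\,c_{ik}^2\;x_{ij}x_{jk}y_{ik},\qquad
v^-=\tfrac12\sum\kappa_{ijk}\,c_{ik}\;y_{ij}y_{jk}x_{ik}.
\]
In $[\tD^+,\tD^-]$, the coefficients of $E_{ik}\otimes x_{ij}y_{kj}$ and $E_{ik}\otimes x_{jk}y_{ji}$ are
\[
c_{kj}+\kappa_{ikj}c_{ij}+\kappa_{kij}c_{ki}c_{kj}^2
\qquad\text{and}\qquad
-c_{ji}+\kappa_{jik}c_{jk}+\kappa_{jki}c_{ki}c_{ji}^2 .
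\]
If $j$ lies between $i$ and $k$, they equal $\pm(\eps+\beps-1)=0$. Otherwise each consists of two opposite terms. So \eqref{KPC} holds.

\subsection{Automorphisms and integrable polarizations}

\begin{theorem}\label{existence}
Let $(\fg,\fh)$ be a quadratic pair, and define $\Gamma$ in one of the following ways.
\begin{enumerate}
\item If $\fh=\fg^\sigma$ for a semisimple automorphism $\sigma$ of $\fg$ preserving $B$, put
\[
\Gamma=(\beps\,\sigma-\eps)(\sigma-1)^{-1}\quad\text{on }\fs .
\]
\item If $\fs=\fu\oplus\bar\fu$, where $\fu$ and $\bar\fu$ are isotropic $\fh$-submodules such that $\fh+\fu$ and $\fh+\bar\fu$ are subalgebras, put $\Gamma=\eps$ on $\fu$ and $\Gamma=\beps$ on $\bar\fu$.
\end{enumerate}
Then there are $\fh$-invariant cubic operators $\tD^\pm$ satisfying \eqref{KPC}.
\end{theorem}

\begin{proof}
In both cases $\Gamma$ is diagonalizable and commutes with $\fh$. By Proposition \ref{casimir}, it suffices to check that it is normalized and satisfies Proposition \ref{YB}(b).

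In case (1), $\sigma^t=\sigma^{-1}$ gives $\Gamma^t=(\eps\sigma-\beps)(\sigma-1)^{-1}=1-\Gamma$. Moreover
\[
\Gamma-\beps=(\beps-\eps)(\sigma-1)^{-1},\qquad \Gamma-\eps=\sigma\,(\Gamma-\beps).
\]
So (b) follows from $\sigma^*\phi=\phi$.

In case (2), $\Gamma^t$ is $\beps$ on $\fu$ and $\eps$ on $\bar\fu$, so $\Gamma$ is normalized. The form $\phi$ vanishes on $\fu$, since $[\fu,\fu]\subset\fh+\fu=\fu^\perp$. It vanishes on $\bar\fu$ for the same reason. These spaces are the images of $\Gamma-\beps$ and $\Gamma-\eps$, so both sides of (b) are zero.
\end{proof}

\begin{remark}
If $\sigma$ has order two, then $\Gamma=\frac12$ and $v^\pm=0$. Up to scaling, these are the operators of \cite{CMM}. If $\sigma$ has order three, then $\Gamma$ is a projection and we recover \eqref{CLMP}. Every $J$-symmetric pair arises in this way, since invariance of $B$ then forces $[\fs^\pm,\fs^\pm]\subset\fs^\mp$. Thus the $J$-symmetric pairs are $3$-symmetric in the sense of Wolf and Gray \cite{WG}.

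Case (2) covers every parabolic subalgebra $\fh\oplus\fu$ of a reductive $\fg$. The formula then reads
\begin{align*}
[\tD^+,\tD^-]={}&\Omega_\fg\otimes1-2\Omega_\fh\otimes1+1\otimes[v^+,v^-]\\
&+\eps\bigl(\delta_\eps(\Omega_\fh)-1\otimes\tau_\eps(\Omega_\fh)\bigr)+\beps\bigl(\delta_{\beps}(\Omega_\fh)-1\otimes\tau_{\beps}(\Omega_\fh)\bigr).
\end{align*}
As in the formula sought in \cite{CLMP}, the term $[v^+,v^-]$ is not required to be a scalar.
\end{remark}

In equal rank, Theorem \ref{existence} reaches every possible pair. The root system argument below is of the same kind as those in \cite{Lu,DO}.

\begin{proposition}\label{equalrank}
Let $\fg$ be semisimple, and let $(\fg,\fh)$ be a quadratic pair with $\fh$ containing a Cartan subalgebra $\ft$. A normalized $\Gamma$ with $Y(r)=0$ exists if and only if $\fh=\fg^\sigma$ for some $\sigma\in\exp(\operatorname{ad}\ft)$.
\end{proposition}

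\begin{proof}
Sufficiency was shown above. Conversely, let $\Phi\supset\Psi$ be the root systems of $\fg$ and $\fh$. For $\alpha\notin\Psi$, the operator $\Gamma$ acts on $\fg_\alpha$ by a scalar $c_\alpha$, and $c_{-\alpha}=1-c_\alpha$. Put
\[
z_\alpha=\frac{c_\alpha-\eps}{c_\alpha-\beps}\in(\CC\cup\{\infty\})\setminus\{1\}\quad(\alpha\notin\Psi),\qquad z_\alpha=1\quad(\alpha\in\Psi).
\]
Then $z_{-\alpha}=z_\alpha^{-1}$. If $z_\alpha$ and $z_\beta$ are finite and $\alpha+\beta\in\Phi$, then $z_{\alpha+\beta}=z_\alpha z_\beta$. Indeed, when none of the three roots lies in $\Psi$, this is Proposition \ref{YB}(b) evaluated on $\fg_\alpha\times\fg_\beta\times\fg_{-\alpha-\beta}$. In the other cases it follows from the $\fh$-equivariance of $\Gamma$.

So $\{\alpha: z_\alpha\ne\infty\}$ is closed, and together with its negative it covers $\Phi$. Such a set contains a positive system \cite[VI, \S1.7]{Bou}. If $\alpha_i$ are the simple roots, then $z_\alpha=\prod z_{\alpha_i}^{n_i}$ for each positive root $\alpha=\sum n_i\alpha_i$. Let $\sigma$ act on $\fg_{\alpha_i}$ by $z_{\alpha_i}$ if this is nonzero, and by a small $\eta\ne0$ otherwise. For $\alpha>0$, its eigenvalue on $\fg_\alpha$ is $z_\alpha$ if $z_\alpha\ne0$, and has modulus less than $1$ otherwise. Hence $\fg^\sigma=\fh$.
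\end{proof}

\subsection{Arbitrary quadratic pairs}
For $(\mathfrak{so}_7,\fg_2)$, the module $\fs$ is irreducible and $\phi\ne0$. Every $\Gamma$ is then a nonzero scalar, so $Y(r)\ne0$ by \eqref{Tform}. To treat such pairs we replace $\Gamma$ by a variable.

Let $(X_k)$ be an orthonormal basis of $\fs$, and let $\cW$ now have one pair $x_k,y_k$ for each $X_k$. Put
\[
M=\{G\in\operatorname{End}(\fs):G+G^t=1\}=\tfrac12+\mathfrak{so}(\fs).
\]
Let $\cD(M)$ be the algebra of polynomial differential operators on $M$. It contains the matrix entries $G_{al}$. Then $\widehat\cW=\cW\otimes\cD(M)$ is again a Weyl algebra. The algebra $\fh$ acts on $M$ by conjugation, through vector fields lying in $\cD(M)$. Adding these to $\tau$ defines $\delta\colon\fh\to\cU(\fg)\otimes\widehat\cW$.

Let $C_k$ be the matrix with $[X_k,X_a]_\fs=\sum_m(C_k)_{ma}X_m$. Write $C_kG=A_k+P_k$, with $A_k$ skew and $P_k$ symmetric. Since $A_k$ is tangent to $M$, there is a vector field $\theta_k\in\cD(M)$ with $[\theta_k,G_{ml}]=(A_k)_{ml}$. Set $N_m=\sum_k(\theta_kG_{mk}+G_{mk}\theta_k)$, and
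\begin{align*}
\tD^+&=\sum_kX_k\otimes x_k+1\otimes v^+, & v^+&=-\sum_k\theta_kx_k,\\
\tD^-&=\sum_{a,l}X_a\otimes G_{al}y_l+1\otimes v^-, & v^-&=\tfrac12\sum_mN_my_m-\tfrac14\sum_{k,m,l}(P_k)_{ml}\,y_mx_ky_l .
\end{align*}

\begin{theorem}\label{universal}
For every quadratic pair, the operators $\tD^\pm\in\cU(\fg)\otimes\widehat\cW$ commute with $\delta(\fh)$, shift the degree in $x$ by $\pm1$, and satisfy
\[
[\tD^+,\tD^-]=(\Omega_\fg-\Omega_\fh)\otimes1+\sum_{k,a,l}[X_k,X_a]_\fh\otimes G_{al}q_{kl}+1\otimes[v^+,v^-].
\]
In particular, $[\tD^+,\tD^-]\in\Omega_\fg\otimes1+\cU(\fh)\otimes\widehat\cW$.
\end{theorem}

\begin{proof}
The degree shifts are clear. The operators are obtained by contracting $\fh$-equivariant tensors with $B$, so they are invariant.

By \eqref{tensor}, the commutator of the two leading terms is
\[
\sum_{k,a}(X_kX_a+X_aX_k)\otimes G_{ak}+\sum_{k,a,l}[X_k,X_a]\otimes G_{al}q_{kl}.
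\]
The first sum equals $\sum_kX_k^2\otimes1=(\Omega_\fg-\Omega_\fh)\otimes1$, because $G+G^t=1$. In the second sum, the coefficient of $X_m$ is $\sum_{k,l}(A_k+P_k)_{ml}\,q_{kl}$. The mixed commutators add two further terms to the coefficient of $X_m$:
\[
\Bigl[v^+,\sum_lG_{ml}y_l\Bigr]=-N_m-\sum_{k,l}(A_k)_{ml}\,q_{kl},\qquad
[x_m,v^-]=N_m-\sum_{k,l}(P_k)_{ml}\,q_{kl}.
\]
The first identity is \eqref{tensor} in $\cD(M)\otimes\cW$, and the second uses the symmetry of $P_k$. The three contributions add up to zero.
\end{proof}

\section{Symplectic Dirac operators in stages}

\subsection{Polarized chains}
We now keep the Weyl algebra and the pseudo-Hermitian polarizations of \cite{CLMP}, and allow Casimir elements of intermediate subalgebras on the right-hand side. The construction follows the decomposition of Kostant's operator in \cite{HPR}.

A \emph{polarized chain} is a sequence $\fh=\fg_0\subset\fg_1\subset\dots\subset\fg_\ell=\fg$ of subalgebras on which $B$ is nondegenerate, with a pseudo-Hermitian polarization $r_j$ for each pair $(\fg_j,\fg_{j-1})$. Let $\fs_j=\fg_j\cap\fg_{j-1}^\perp$, let $\cW_j$, $\tau_j$ and $D_j^\pm$ be the objects attached to $r_j$, and let $\Omega_j=\Omega_{\fg_j}$.

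Then $r=\sum r_j$ is a pseudo-Hermitian polarization for $(\fg,\fh)$, with $\cW=\bigotimes\cW_j$ and $D^\pm=\sum D_j^\pm$. Define a morphism $\delta_j\colon\cU(\fg_j)\to\cU(\fg)\otimes\cW$ by
\[
\delta_j(X)=X\otimes1+\sum_{i>j}1\otimes\tau_i(X)\qquad(X\in\fg_j).
\]
For $j\ge1$, extend it to $\cU(\fg_j)\otimes\cW_j$ by the identity on $\cW_j$. The operators
\[
\tD^\pm=\sum_{j=1}^\ell\delta_j(D_j^\pm)
\]
have the form $D^\pm+1\otimes v^\pm$ with $v^\pm$ cubic. By the \emph{Casimirs of the chain} we mean the elements $\delta_j(\Omega_j)$ for $j\ge0$, and $\delta_j(\Omega_{j-1})$ and $1\otimes\tau_j(\Omega_{j-1})$ for $j\ge1$.

\begin{theorem}\label{stages}
The operators $\tD^\pm$ are $\fh$-invariant, and the Casimirs of the chain commute pairwise. Moreover, the following are equivalent.
\begin{enumerate}
\item Each pair $(\fg_j,\fg_{j-1})$ is $J$-symmetric.
\item One has
\begin{equation}\label{stageformula}
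[\tD^+,\tD^-]=\sum_{j=1}^\ell\bigl(\delta_j(\Omega_j)+\delta_{j-1}(\Omega_{j-1})-1\otimes\tau_j(\Omega_{j-1})-2\delta_j(\Omega_{j-1})\bigr).
\end{equation}
\item For some $\cB\supset\cW$ and $v^\pm\in\cA_0$, the commutator $[D^++v^+,D^-+v^-]$ is a linear combination of the Casimirs of the chain modulo $\cA_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal C_j$ be the algebra generated by $\delta_j(\fg_j)$ and $\cW_1,\dots,\cW_j$. For $X\in\fg_{j-1}$,
\begin{equation}\label{step}
\delta_{j-1}(X)=\delta_j\bigl(X\otimes1+1\otimes\tau_j(X)\bigr).
\end{equation}
Hence $\mathcal C_{j-1}\subset\mathcal C_j$. The elements $D_j^\pm$, $\Omega_{j-1}\otimes1$ and $1\otimes\tau_j(\Omega_{j-1})$ commute with the diagonal copy of $\fg_{j-1}$ in $\cU(\fg_j)\otimes\cW_j$. By \eqref{step}, their images under $\delta_j$ commute with $\mathcal C_{j-1}$, and these images lie in $\mathcal C_j$. Also $\delta_j(\Omega_j)$ is central in $\mathcal C_j$. Since $\mathcal C_0=\delta(\cU(\fh))$, this proves the invariance and the commutativity. It also gives
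\[
[\tD^+,\tD^-]=\sum_j\delta_j\bigl([D_j^+,D_j^-]\bigr).
\]
So (1) implies (2), by \eqref{CLMP} for each step and \eqref{step}. Clearly (2) implies (3).

Assume (3), and put $\cW_{>i}=\bigotimes_{i'>i}\cW_{i'}$. Expanding the Casimirs of the chain shows that each lies in
\[
\Sigma^2\otimes1+\sum_i\fs_i\otimes\cW_{>i}+\cA_0 .
\]
By Lemma \ref{obstruction}, $Y(r)\otimes1=\Theta(R)$ for some $R\in\sum_i\fs_i\otimes\cW_{>i}$. Now $\Theta(\fs_i\otimes\cW_{>i})$ involves only products of a vector of $\fs_i$ with two vectors of $\bigoplus_{i'>i}\fs_{i'}$. So $Y(r)$ has no component in any $\bigwedge^3\fs_j$. That component is $Y(r_j)$, and Corollary \ref{old} gives (1).
\end{proof}

\begin{example}
In $\mathfrak{sl}_N$, take $\fg_j=\ft+\mathfrak{sl}_{j+1}$, with $\fs^+$ the strictly upper triangular matrices. Every step is a Hermitian symmetric pair. So \eqref{stageformula} holds on $SU(N)/T$ with its standard complex structure, although this pair is not $J$-symmetric for $N\ge3$. Since the Casimirs commute, the spectrum of $[\tD^+,\tD^-]$ on $V\otimes S(\fs^-)$, for $V$ finite dimensional, is given by successive branchings and tensor product decompositions.
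\end{example}

\subsection{Pairs of equal rank}
Subsystems of root systems are understood to be closed and symmetric. We use the following form of the theorem of Borel and de Siebenthal \cite{BdS}; see also \cite{K10,WG}.

\smallskip
\emph{If $\Psi$ is a maximal proper subsystem of $\Phi'$ and has the same rank, then $\ZZ\Phi'/\ZZ\Psi\cong\ZZ/p$ with $p\in\{2,3,5\}$, and $\Psi=\Phi'\cap\ZZ\Psi$. The value $p=5$ occurs only when $\Phi'$ has a component of type $E_8$ meeting $\Psi$ in $A_4+A_4$. The subsystem $A_4+A_4$ is maximal in $E_8$. In the resulting grading $\mathfrak e_8=\bigoplus_{a\in\ZZ/5}\fg(a)$, the four pieces of nonzero degree are irreducible $\fg(0)$-modules.}

\begin{theorem}\label{dichotomy}
Let $\fg$ be simple, and let $\fh$ be a proper reductive subalgebra containing a Cartan subalgebra $\ft$. Assume that $\fs$ admits an invariant polarization.
\begin{enumerate}
\item If $(\fg,\fh)$ is not of type $(E_8,A_4+A_4)$, then there is a polarized chain from $\fh$ to $\fg$ for which \eqref{stageformula} holds.
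\item If $(\fg,\fh)$ is of type $(E_8,A_4+A_4)$, then there is no intermediate reductive subalgebra, and every polarization, pseudo-Hermitian or not, has $Y(r)\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi\supset\Psi$ be the root systems of $\fg$ and $\fh$. Let $\Pi$ be the set of weights of $\fs^+$ for the given polarization, so that $\Phi\setminus\Psi=\Pi\sqcup(-\Pi)$.

(1) We claim that for each subsystem $\Phi_1$ with $\Psi\subsetneq\Phi_1\subset\Phi$, there is a nonzero homomorphism $\chi\colon\ZZ\Phi_1/\ZZ\Psi\to\ZZ/3$. If not, this group is finite of order prime to $3$. Choose a subsystem $\Phi'\subset\Phi_1$ minimal among those strictly containing $\Psi$. It has the same rank as $\Psi$, and $\ZZ\Phi'/\ZZ\Psi\cong\ZZ/p$ with $p\ne3$.

Suppose that $p=5$. Then $\Phi$ contains $E_8$. Subsystems of classical root systems have classical components, so $\Phi=\Phi'=E_8$ and $\Psi=A_4+A_4$. This case was excluded.

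Suppose that $p=2$, and let $\alpha,\beta\in\Pi\cap\Phi'$. If $\alpha+\beta$ were a root, it would lie in $\Psi$. The $\fh$-stability of $\fs^-$ would then give $\beta=(\alpha+\beta)-\alpha\in-\Pi$, which is false. So $\alpha+\beta$ is neither a root nor zero, and $(\alpha,\beta)\ge0$. It follows that the sum of the roots in $\Pi\cap\Phi'$ is nonzero. But this sum is fixed by the Weyl group of $\Psi$ and lies in the span of $\Psi$, so it is zero. This contradiction proves the claim.

The homomorphism $\chi$ defines a $\ZZ/3$-grading of $\ft+\sum_{\alpha\in\Phi_1}\fg_\alpha$. Its degree zero part is a proper reductive subalgebra containing $\fh$. The parts of degree $\pm1$ form a pseudo-Hermitian polarization, and this step is $J$-symmetric. Start from $\Phi_1=\Phi$ and repeat with the degree zero part. We reach $\fh$ after finitely many steps, and Theorem \ref{stages} applies.

(2) The first assertion is the maximality of $\Psi$. The modules $\fg(a)$, $a\ne0$, are irreducible and pairwise non-isomorphic, and $\fg(-a)$ is dual to $\fg(a)$. So every polarization has $\fs^+=\fg(a)\oplus\fg(2a)$ for some $a\ne0$. The operator $\Gamma$ acts on these two summands by nonzero scalars $c$ and $c'$, and vanishes on $\fs^-$.

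For $u,w\in\fg(a)$ and $v\in\fg(-2a)$, we have $\Gamma v=0$ and $\Gamma^tu=\Gamma^tw=0$. By \eqref{Tform}, the alternation of $T$ at $(u,w,v)$ is therefore a nonzero multiple of $cc'B([u,w],v)$. Finally, $[\fg(a),\fg(a)]\ne0$, since otherwise $\fh+\fg(a)+\fg(-a)$ would be an intermediate reductive subalgebra. Hence $Y(r)\ne0$.
\end{proof}

\begin{remark}
The polarization produced in (1) may differ from the given one. It is real, as is the chain, for every real form in which $\ft$ comes from a compact Cartan subalgebra, because conjugation exchanges $\fg_\alpha$ and $\fg_{-\alpha}$. For the compact form, with $B$ positive definite, it is a positive polarization.

The exceptional pair in (2) is the fixed algebra of an automorphism of order five. So Theorem \ref{existence} provides cubic operators for it, with overlapping $\fs^\pm$.
\end{remark}

\end{document}
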